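\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{situation}[definition]{Situation}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}

\def\bC{\mathbb{C}}
\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\def\sL{\mathsf{L}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
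\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\rk}{rk}

\title{Interpolation for rational curves in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, we compute the normal bundle of a general rational curve of any movable class in any smooth complete toric variety. Two explicit obstructions account for the whole splitting type: one comes from projections to quotient tori, the other from invariant divisors of small degree. We deduce, in every characteristic, the number of general points on such a curve. This extends work of Cela and Lian from secancy along one linear space to secancy along any collection of coordinate subspaces. In positive characteristic, we find the normal bundle up to one integer, and show that the characteristic zero answer fails for every prime.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
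\tableofcontents

\section{Introduction}

\subsection{Interpolation with several secants}

Fix an algebraically closed field $\bK$. Cela and Lian \cite{CL} found the number of general points on a rational curve in $\bP^r$ that meets a fixed linear space a given number of times. Such curves live on the toric variety $X_{r,s}=\Bl_{\bP^s}(\bP^r)$. Secancy along several coordinate subspaces leads to further toric blow-ups, and we will treat all toric varieties at once.

\begin{situation}\label{sit:main}
Let $X$ be a smooth complete toric variety of dimension $r\ge2$, with torus $T$ and cocharacter lattice $\sL$. Put $V=\sL\otimes\bK$. Denote the invariant prime divisors by $D_\tau$ and their primitive ray generators by $v_\tau$.

Let $\beta$ be a curve class with $d_\tau:=D_\tau\cdot\beta\ge0$ for all $\tau$, and put $m=-K_X\cdot\beta=\sum d_\tau$. Let $v_1,\ldots,v_m$ be the list in which each $v_\tau$ appears $d_\tau$ times, so that $\sum v_i=0$. We assume that the $v_i$ span $\sL\otimes\bQ$. In statements about vector bundles, we assume that they span $V$.
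\end{situation}

Every class of curves meeting $T$ has $d_\tau\ge0$. The spanning hypotheses are harmless. If the first fails, then the curves lie in cosets of a proper subtorus and pass through only one general point. A complement to the span of the $v_i$ in $V$ contributes only trivial summands to the bundles below.

\begin{question}\label{q:interpolation}
Let $x_1,\ldots,x_n\in X$ be general points.
\begin{enumerate}
\item[(a)] Is there a map $f\colon\bP^1\to X$ of class $\beta$ whose image contains all of the $x_j$?
\item[(b)] Given general $q_1,\ldots,q_n\in\bP^1$, is there such a map with $f(q_j)=x_j$ for all $j$?
\end{enumerate}
\end{question}

\begin{example}
Consider curves of degree $d$ in $\bP^r$ that meet each coordinate subspace $\{z_j=0:j\in I\}$, where $2\le|I|\le r$, in $e_I$ points. Take $X$ to be the iterated blow-up of all of these subspaces, and $\sL=\bZ^{r+1}/\bZ(1,\ldots,1)$. The list $(v_i)$ consists of $e_I$ copies of the indicator vector of $I$, and $d-\sum_{I\ni j}e_I$ copies of the $j$-th basis vector. This covers secancy along any linearly independent collection of linear spaces. The setting of \cite{CL} is that of a single $I$.
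\end{example}

\subsection{Normal and tangent bundles}

The maps of class $\beta$ that meet $T$ form an irreducible family, whose general member is unramified (\S\ref{sec:general}). The infinitesimal form of Question \ref{q:interpolation} is the following.

\begin{question}\label{q:bundles}
For a general such map $f$, what are the splitting types of the normal bundle $N_f$ and of $f^*T_X$?
\end{question}

The bundle $N_f$ has rank $r-1$ and degree $m-2$. It is called \emph{balanced} if the degrees of its summands differ by at most $1$. We describe it through the function $h(k)=h^0(N_f^\vee(k))$, which vanishes for $k\le0$. The multiplicity of $\cO(a)$ in $N_f$ is $h(a)-2h(a-1)+h(a-2)$.

\subsection{Projective spaces and their blow-ups}

For $X=\bP^r$, the bundle $f^*T_X$ is balanced \cite{Ram}. The normal bundle is balanced if the degree is at least $r$ and $\charac(\bK)\ne2$, and it is known in the remaining cases as well \cite{Sac,Ran,ALY,LV,CLV}. Cela and Lian \cite{CL} answered both questions for $X_{r,s}$ in every characteristic. Outside characteristic $2$, they found that balancedness can fail for two reasons only: the curve is degenerate, or its projection to $\bP^{r-s-1}$ has too small a degree.

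For general toric varieties, Iwasaki \cite{Iwa} constructed a two-term resolution of $N_f$ and derived sufficient numerical conditions for $N_f$ to be unbalanced, recovering the numerical bound of \cite{CL}. So \cite{So} expressed $f^*T_X$, for a given map $f$, through Kronecker normal forms of matrix pencils. To our knowledge, neither the general splitting type of $N_f$ nor the answer to Question \ref{q:interpolation}(a) was known in this generality.

\subsection{Obstructions to balancedness of normal bundles}

The first obstruction comes from projecting to a quotient torus.

\begin{definition}
For a subspace $W\subseteq V$, put $r_W=\dim V/W$ and $m_W=\#\{i:v_i\notin W\}$. For $k\ge0$, define
\[
\epsilon_k=\max_{W}\big((k+1)r_W-m_W\big).
\]
It suffices to let $W$ range over the finitely many subspaces spanned by some of the $v_i$.
\end{definition}

The second obstruction generalizes degeneracy. Let $X_\beta\subseteq X$ be the complement of the divisors $D_\tau$ with $d_\tau=0$.

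\begin{definition}
For $k\ge1$, a \emph{$k$-system} is a set $A$ of effective invariant divisors on $X_\beta$ that are linearly independent as divisors, and each of which has degree $k$ on $\beta$. Let $\rho(A)$ be the dimension of the span of their classes in $\Pic(X_\beta)\otimes\bQ$. Define
\[
\delta_k=\max_A\big(|A|-(k+1)\rho(A)\big).
\]
There are finitely many $k$-systems. The empty set is one of them, so $\delta_k\ge0$.
\end{definition}

Our main result says that nothing else can go wrong.

\begin{theorem}\label{thm:main}
Suppose that $\charac(\bK)=0$. In Situation \ref{sit:main}, a general map $f$ satisfies
\[
h^0(N_f^\vee(k))=\max\{\epsilon_k-(k-1),\ \delta_k\}\qquad\text{for all }k\ge1.
\]
Moreover, $\delta_k=0$ for $k\ge r$.
\end{theorem}

In large degree, only the projections matter.

\begin{corollary}\label{cor:balanced}
Suppose that $\charac(\bK)=0$ and $-K_X\cdot\beta\ge r^2$. Put $\mu=\frac{m-2}{r-1}$. Then $N_f$ is balanced if and only if every proper subspace $W\subset V$ satisfies
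\begin{equation}\label{eq:slopes}
m_W-2\ge\lfloor\mu\rfloor(r_W-1)\qquad\text{and}\qquad m-m_W\le\lceil\mu\rceil(r-r_W).
\end{equation}
\end{corollary}

The bound $r^2$ is optimal for every $r\ge3$. Indeed, curves of degree $r-1$ in $\bP^r$ have $m=r^2-1$ and satisfy \eqref{eq:slopes}, but their normal bundle is $\cO(r-1)\oplus\cO(r+1)^{r-2}$.

On $X_{r,s}$, the projection obstruction of \cite{CL} arises from the subspace $W$ tangent to the fibers of $X_{r,s}\to\bP^{r-s-1}$, and the coordinate hyperplanes of $\bP^r$ form a system with $\rho(A)=1$. In general, systems with $\rho(A)>1$ are needed too (Example \ref{ex:rank2}).

\subsection{Tangent bundles and interpolation}

The restricted tangent bundle is much simpler than the normal bundle. In any characteristic, the matroid union theorem gives $h^0(f^*\Omega_X(k))=\epsilon_k$ (Proposition \ref{prop:tangent}). The answer to Question \ref{q:interpolation} does not depend on the characteristic.

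\begin{theorem}\label{thm:interpolation}
Let $\bK$ be arbitrary and let $n\ge3$. Compute $r_W$, $m_W$ and $\epsilon_k$ using subspaces of $\sL\otimes\bQ$. Then the $n$-tuples $(f(q_1),\ldots,f(q_n))$, for $f$ of class $\beta$ meeting $T$, sweep out a subvariety of $X^n$ of codimension
\[
\max\{\epsilon_{n-2}-(n-3),\ \delta_{n-2}\}.
\]
The answers to Question \ref{q:interpolation} are as follows.
\begin{enumerate}
\item[(a)] The answer is yes if and only if $(n-1)(r_W-1)\le m_W-2$ for every proper subspace $W$, and $|A|\le(n-1)\rho(A)$ for every $(n-2)$-system $A$.
\item[(b)] The answer is yes if and only if $(n-1)r_W\le m_W$ for every subspace $W$.
\end{enumerate}
\end{theorem}

\subsection{Positive characteristic}

Here we determine $N_f$ up to a single integer.

\begin{theorem}\label{thm:charp}
Let $\bK$ be arbitrary, and let $k_0$ be the smallest degree of a summand of $N_f$. Then
\[
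h^0(N_f^\vee(k))=\max\{\epsilon_k-(k-1),\ 0\}\qquad\text{for all }k\ge1\text{ with }k\ne k_0.
\]
\end{theorem}

For $X_{r,s}$, characteristic $2$ is the only special one \cite{CL}. This does not persist: for every prime $\ell$, Theorem \ref{thm:main} and Corollary \ref{cor:balanced} fail in characteristic $\ell$ (Proposition \ref{prop:every_prime}). We do not determine the remaining value $h^0(N_f^\vee(k_0))$ in positive characteristic. Thus the normal bundles computed in \cite{CL} are special cases of ours only in characteristic zero, whereas the answers given there to Question \ref{q:interpolation} are special cases of ours in all characteristics.

\subsection{Methods}

The lower bounds in Theorem \ref{thm:main} are elementary, and they overlap with the criteria of \cite{CL,Iwa}. The work lies in the upper bound. In contrast to \cite{ALY,LV,CL}, we do not induct on the degree by attaching lines.

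Suppose that $h^0(N_f^\vee(k))$ is larger than the projections predict. Then $k+2$ points on the curve are not general, and yet the curve moves with these points fixed. By a form of Mori's bend and break, the conormal variety of the locus of such tuples of points admits a separation of variables. It follows that $f$ is, up to translation, the composition of a curve of degree $k$ in a projective space with a fixed algebraic function $\Psi$. A dimension count shows that $\Psi$ is rational. The argument of Horn and Kapranov \cite{Kap}, extended by Huh \cite{Huh}, then writes $\Psi$ as a product of powers of linear forms. These linear forms give the required $k$-system.

Theorem \ref{thm:charp} has an independent proof, in which we differentiate a conormal section with respect to the parameters of the curve.

\subsection{Plan of paper}

We translate the problem into linear algebra in \S\ref{sec:prelim}, and prove the lower bounds in \S\ref{sec:obstructions}. The central structure theorem occupies \S\ref{sec:excess}. Theorem \ref{thm:main}, Corollary \ref{cor:balanced} and Theorem \ref{thm:interpolation} follow in \S\ref{sec:char0}. Positive characteristic is the subject of \S\ref{sec:charp}.

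\section{Preliminaries}\label{sec:prelim}

\subsection{The general map}\label{sec:general}

Let $t$ be an affine coordinate on $\bP^1$, and let $S_k$ be the space of polynomials in $t$ of degree at most $k$, with $S_k=0$ for $k<0$. For $g\in\bK^*$ and $v\in\sL$, write $g^v\in T$ for the value of $v$ at $g$.

By \cite{Cox}, a map of class $\beta$ meeting $T$ is given by nonzero binary forms of degrees $d_\tau$. Such maps therefore form an irreducible family, whose general member is
\[
f(t)=x_0\prod_{i=1}^m(t-p_i)^{v_i}
\]
for general $x_0\in T$ and $p=(p_1,\ldots,p_m)\in\bK^m$. Its logarithmic derivative is
\[
\theta(t)=\sum_{i=1}^m\frac{v_i}{t-p_i}.
\]
For $\phi\in V^*\otimes S_k$, put $\phi_i=\langle\phi,v_i\rangle\in S_k$, and define
\[
\cE_k=\{\phi\in V^*\otimes S_k:\phi_i(p_i)=0\text{ for all }i\}.
\]
The function $\langle\phi,\theta\rangle=\sum_i\phi_i/(t-p_i)$ is a polynomial exactly when $\phi\in\cE_k$. It then lies in $S_{k-2}$, because $\sum v_i=0$. We obtain a map
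\[
\gamma_k\colon\cE_k\to S_{k-2},\qquad\phi\mapsto\langle\phi,\theta\rangle,
\]
whose kernel we denote by $\cK_k$ or $\cK_k(p)$. These definitions make sense for any list of nonzero vectors with sum zero. They are compatible with changes of coordinate on $\bP^1$, if $\phi$ is regarded as a section of $V^*\otimes\cO(k)$ and $\theta\,dt$ as a $1$-form.

\begin{lemma}\label{lem:dictionary}
The general map $f$ is unramified, and
\[
H^0(f^*\Omega_X(k))=\cE_k,\qquad H^0(N_f^\vee(k))=\cK_k.
\]
\end{lemma}

\begin{proof}
The map $f$ crosses the boundary transversally at the points $p_i$, so it is unramified there. It is ramified at another finite point $y$ if and only if $\sum v_i/(y-p_i)=0$. For fixed $y$, these are $r\ge2$ independent linear conditions on the quantities $1/(y-p_i)$. At $y=\infty$, the condition is $\sum p_iv_i=0$. Hence a general $f$ is unramified.

The sheaf $\Omega_X$ is the kernel of the residue map $V^*\otimes\cO_X\to\bigoplus_\tau\cO_{D_\tau}$ \cite[Theorem 8.1.4]{CLS}. Pulling back gives the first equality. The codifferential of $f$ sends $\phi$ to $\langle\phi,\theta\rangle\,dt$, which gives the second.
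\end{proof}

\subsection{Tangent bundles}

\begin{proposition}\label{prop:tangent}
In any characteristic, $\dim\cE_k=\epsilon_k$ for general $p$ and all $k\ge0$.
\end{proposition}

\begin{proof}
The subspace $W^\perp\otimes S_k$ has dimension $(k+1)r_W$, and only $m_W$ of the conditions defining $\cE_k$ are nontrivial on it. Thus $\dim\cE_k\ge\epsilon_k$.

By the matroid union theorem of Edmonds and Nash-Williams \cite[Theorem 11.3.1]{Oxl}, the largest union of $k+1$ independent sets in a matroid on $\{1,\ldots,m\}$ has size $\min_F(m-|F|+(k+1)\rk F)$. Hence there are disjoint sets $I_0,\ldots,I_k$, each indexing linearly independent vectors, whose total size is at least
\[
\min_W\big(m_W+(k+1)\dim W\big)=(k+1)r-\epsilon_k.
\]
Choose distinct $q_0,\ldots,q_k\in\bK$, and specialize $p_i$ to $q_j$ for $i\in I_j$. The values $\phi(q_0),\ldots,\phi(q_k)$ are arbitrary, so the conditions indexed by $\bigcup I_j$ become independent. The reverse inequality follows by semicontinuity.
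\end{proof}

\subsection{The evaluation map}\label{sec:ev}

Let $k\ge1$ and $n=k+2$. Write $(p,q)$ for a point of $M=M_{0,m+n}$, and let $\bT=T^n/T$ be the quotient by the diagonal. Define
\[
\ev\colon M\to\bT,\qquad(p,q)\mapsto\Big(\prod_i(q_j-p_i)^{v_i}\Big)_{j=1,\ldots,n}.
\]
This does not depend on the coordinate $t$, because $\sum v_i=0$. Let $Z\subseteq\bT$ be the closure of the image. The invariant $1$-forms on $\bT$ make up the space
\[
\cW=\{(w_1,\ldots,w_n)\in(V^*)^n:\textstyle\sum w_j=0\}.
\]
Put $Q=\prod_j(t-q_j)$. Partial fractions give an isomorphism $V^*\otimes S_k\cong\cW$, namely
\begin{equation}\label{eq:partial}
\frac{\phi(t)}{Q(t)}=\sum_j\frac{w_j}{t-q_j},\qquad w_j=\frac{\phi(q_j)}{Q'(q_j)}.
\end{equation}

\begin{lemma}\label{lem:ev}
The form $\ev^*w$ vanishes at $(p,q)$ if and only if $\phi\in\cK_k(p)$. Its $dp_i$-components all vanish if and only if $\phi\in\cE_k$.

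In characteristic zero, $Z$ therefore has codimension $\dim\cK_k$, and the image of $\ev$ with $q$ fixed has codimension $\dim\cE_k$, where both dimensions are computed for general $p$.
\end{lemma}

\begin{proof}
We have $\ev^*w=\sum_{i,j}\langle w_j,v_i\rangle\,d\log(q_j-p_i)$. The coefficient of $dp_i$ is $\phi_i(p_i)/Q(p_i)$, and that of $dq_j$ is $\langle\phi,\theta\rangle(q_j)/Q'(q_j)$. An element of $S_{k-2}$ vanishing at all of the $q_j$ is zero. The last assertion follows from generic smoothness.
\end{proof}

\section{Obstructions to balancedness}\label{sec:obstructions}

\subsection{Projections}

Proposition \ref{prop:tangent} gives, for $k\ge1$,
\begin{equation}\label{eq:lower}
\dim\cK_k\ge\epsilon_k-(k-1),
\end{equation}
with equality if and only if $\gamma_k$ is surjective. The contribution of a subspace $W$ with $r_W\ge2$ is $(k+1)(r_W-1)-(m_W-2)$. This is the Euler characteristic of the twisted conormal bundle of the curve obtained by projecting along $W$.

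\subsection{Degenerate curves}

\begin{proposition}\label{prop:degenerate}
For $k\ge1$, we have $\delta_k\le\max\{0,r-k\}$. If $\charac(\bK)=0$, then $\dim\cK_k\ge\delta_k$.
\end{proposition}

\begin{proof}
The group $\Pic(X_\beta)$ is the quotient of the group of invariant divisors by the principal ones, $\divv(w)=\sum\langle w,v_\tau\rangle D_\tau$. The latter form a group of rank $r$, and have degree $0$ on $\beta$. A nonempty $k$-system $A$ therefore has $|A|\le r+\rho(A)$ and $\rho(A)\ge1$. Hence
\begin{equation}\label{eq:delta_bound}
|A|-(k+1)\rho(A)\le r-k\rho(A)\le r-k.
\end{equation}

Now write $A=\{A_1,\ldots,A_s\}$. Let $n_{a,i}$ be the coefficient in $A_a$ of the prime divisor corresponding to $v_i$, and put $F_a=\prod_i(t-p_i)^{n_{a,i}}\in S_k$. The vectors $(c_a)\in\bK^s$ satisfying
\[
\sum_ac_a[A_a]\otimes F_a=0\quad\text{in }\Pic(X_\beta)\otimes S_k
\]
form a space of dimension at least $s-(k+1)\rho(A)$. For each of them, there is a unique $\phi\in V^*\otimes S_k$ with $\divv(\phi)=\sum c_aA_a\otimes F_a$. Since the $A_a$ are independent, $\phi$ determines $(c_a)$. We have $\phi_i=\sum_ac_an_{a,i}F_a$, and so
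\[
k\sum_ac_aF_a=\sum_i\phi_i=0,\qquad\langle\phi,\theta\rangle=\sum_ac_aF_a'=0.
\]
Thus $\phi\in\cK_k$.
\end{proof}

If $\rho(A)=1$, the vectors $(c_a)$ are linear equations satisfied by the curve. If $\rho(A)>1$, they need not come from equations.

\begin{example}\label{ex:rank2}
Let $\sL$ be the quotient of $\bZ^7$ by $(1,\ldots,1)$ and $(0,1,\ldots,6)$. The images of the seven basis vectors are primitive, and any five of them are independent. Choose $X$ to have these among its rays. Let $\beta$ have degree $2$ on the seven corresponding divisors, and degree $0$ on all other $D_\tau$.

Here $r=5$ and $m=14$, so a balanced $N_f$ would be $\cO(3)^4$. We find $\epsilon_2=1$, so the projections do not obstruct this. No two of the seven divisors are linearly equivalent, but together they form a $2$-system with $\rho=2$, and $\delta_2=1$. In characteristic zero, Theorem \ref{thm:main} gives $N_f\cong\cO(2)\oplus\cO(3)^2\oplus\cO(4)$. The curves pass through three general points, but not four.
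\end{example}

\section{The structure of excess families}\label{sec:excess}

\subsection{Statement}

Throughout this section $\bK=\bC$, and we work with an abstract list of vectors.

\begin{situation}\label{sit:excess}
Let $v_1,\ldots,v_m$ be nonzero vectors with sum zero, not necessarily primitive, in a lattice $\sL$ of rank $r$. Assume that they span $V=\sL\otimes\bC$. Let $k\ge2$, and let $h=\dim\cK_k(p)$ for general $p$. Let $\Sigma$ be the total space of the vector bundle with fibers $\cK_k(p)$, taken over the open set of $p$ with distinct entries where this dimension is attained. We make two assumptions.
\begin{enumerate}
\item[(i)] We have $h>0$, and the integer $c:=(k+1)r-m-h$ is at most $k-2$.
\item[(ii)] No nonzero $v\in V$ satisfies $\langle\phi,v\rangle=0$ for all $(\phi,p)\in\Sigma$.
\end{enumerate}
\end{situation}

Note that $r\ge2$, since $h>0$ and $\theta\ne0$. The variety $\Sigma$ is irreducible of dimension $m+h$. At its general point, $p_i$ is a root of the polynomial $\phi_i$, which is nonzero by (ii). The projection $\Sigma\to V^*\otimes S_k$ is therefore generically finite. The closure $\overline\Sigma$ of its image is a cone of codimension $c$.

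\begin{theorem}\label{thm:structure}
In Situation \ref{sit:excess}, there are vectors $u_1,\ldots,u_s\in\sL$ and integers $n_{a,i}\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] For general $(\phi,p)\in\Sigma$, the polynomial $\langle\phi,u_a\rangle$ is a nonzero scalar multiple of $\prod_i(t-p_i)^{n_{a,i}}$.
\item[(b)] We have $\sum_in_{a,i}=k$ for all $a$, and $v_i=\sum_an_{a,i}u_a$ for all $i$.
\item[(c)] The matrix $(n_{a,i})$ has rank $s$.
\item[(d)] We have $h\le s-(k+1)(s-r)$.
\end{enumerate}
\end{theorem}

\subsection{The conormal variety}

We use the notation of \S\ref{sec:ev}, with $n=k+2\ge4$. By Lemma \ref{lem:ev}, the general fiber of $M\to Z$ has dimension
\[
(m+n-3)-\big((n-1)r-h\big)=k-1-c>0.
\]
Let $\Lambda\subset\bT\times\cW$ be the closure of the conormal bundle of the smooth locus of $Z$. It is irreducible, has the same dimension as $\cW$, and is invariant under permutations of the $n$ indices. By Lemma \ref{lem:ev} and generic smoothness, the rational map
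\[
\Sigma\times\bC^n\dashrightarrow\Lambda,\qquad(\phi,p,q)\mapsto(x,w)=(\ev(p,q),w),
\]
with $w$ as in \eqref{eq:partial}, is dominant. On $\Lambda$, we have the tautological relation
\begin{equation}\label{eq:taut}
\sum_j\langle w_j,d\log x_j\rangle=0.
\end{equation}

The next lemma is a nondegeneracy statement for the logarithmic Gauss map of $Z$, in the sense of \cite{FK}.

\begin{lemma}\label{lem:gauss}
The projection $\Lambda\to\cW$ is dominant and generically finite.
\end{lemma}

\begin{proof}
We first show that the image lies in no hyperplane. Suppose that $\sum_j\langle w_j,\sigma_j\rangle=0$ on $\Lambda$, for some $\sigma_j\in V$. Transposing two indices $a,b$ and subtracting gives $\langle w_a-w_b,\sigma_a-\sigma_b\rangle=0$. By symmetry, $\langle w_j,\sigma_a-\sigma_b\rangle$ is then independent of $j$. It is therefore zero, as $\sum w_j=0$. Now \eqref{eq:partial} and assumption (ii) give $\sigma_a=\sigma_b$, so the relation is trivial on $\cW$.

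It follows that, for very general $(x,w)\in\Lambda$, the form $w$ is orthogonal to no nonzero cocharacter of $\bT$. Suppose that the fiber over $w$ contains a curve, and let $B$ be its smooth complete model. By \eqref{eq:taut}, the form $w$ pulls back to zero under $B\dashrightarrow\bT$. Its residue at a point of $B$ is the pairing of $w$ with the cocharacter recording the order of this map at that point. All of these cocharacters therefore vanish. Thus $B\to\bT$ is a morphism, hence constant, which is a contradiction. The fiber is finite, and dominance follows by comparing dimensions.
\end{proof}

\subsection{Bend and break}

For $I\subseteq\{1,\ldots,m\}$, write $v_I=\sum_{i\in I}v_i$.

\begin{proposition}\label{prop:separation}
For all $a\ne b$, the coordinates of the map $x_a/x_b\colon\Lambda\to T$ are algebraic over the field $\bC(w_a,w_b)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the curves break.} Take a very general $(x,w)\in\Lambda$, and an irreducible curve $B\subseteq\ev^{-1}(x)$. Since $w$ is conormal to $Z$ at the smooth point $x$, the form $\ev^*w$ vanishes, as a covector on $M$, at every point of $B$.

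By Lemma \ref{lem:ev}, each $p_i$ is then a zero of the nonzero form $\sum_j\langle w_j,v_i\rangle\,dt/(t-q_j)$. This leaves finitely many choices of $p$ for each $q$, so $B\to M_{0,n}$ is not constant. As $M_{0,n}$ is affine, the closure of $B$ in $\overline M_{0,m+n}$ contains a point $\xi$ lying over the boundary of $\overline M_{0,n}$.

Let $\Delta_{I,J}$ denote the boundary divisor on which the points $p_i$, $i\in I$, and $q_j$, $j\in J$, are separated from the rest. Near its general point, we may write
\begin{equation}\label{eq:plumbing}
p_i=\varepsilon p_i'\quad(i\in I),\qquad q_j=\varepsilon q_j'\quad(j\in J),
\end{equation}
where $\varepsilon$ is a local equation of $\Delta_{I,J}$. The order of $\ev$ along $\Delta_{I,J}$ is thus the cocharacter $\sigma_{I,J}$ with entry $v_I$ for $j\in J$ and entry $0$ otherwise.

The form $\ev^*w$ extends to a section of the logarithmic cotangent bundle of $\overline M_{0,m+n}$, with residue $\langle w,\sigma_{I,J}\rangle$ along $\Delta_{I,J}$. This section vanishes at $\xi$ by continuity. Hence its residue vanishes along every boundary divisor through $\xi$. By Lemma \ref{lem:gauss}, $w$ is very general in $\cW$, so all of these divisors have $\sigma_{I,J}=0$. Consequently, $\ev$ is regular at $\xi$, and $\ev(\xi)=x$.

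One of the divisors through $\xi$ has $2\le|J|\le n-2$, and for it $\sigma_{I,J}=0$ means $v_I=0$. There are finitely many boundary divisors, and $x$ is general in $Z$. We may therefore fix $I$ and $J$, with $v_I=0$ and $2\le|J|\le n-2$, such that the restriction of $\ev$ to $\Delta_{I,J}$ dominates $Z$.

\emph{Step 2: the variables separate.} Let $\varepsilon\to0$ in \eqref{eq:plumbing}, and divide all entries of $\ev$ by $\prod_{i\notin I}(-p_i)^{v_i}$. The limit is represented by
\[
x_j=\prod_{i\in I}(q'_j-p'_i)^{v_i}\quad(j\in J),\qquad x_j=\prod_{i\notin I}(1-q_j/p_i)^{v_i}\quad(j\notin J).
\]
The two groups of entries depend on disjoint sets of variables. They sweep out irreducible subvarieties $Z_1\subseteq T^J$ and $Z_2\subseteq T^{J^c}$, and $Z_1\times Z_2$ dominates $Z$.

Let $\Lambda_1\subset T^J\times(V^*)^J$ be the conormal variety of $Z_1$. For general $(x,w)\in\Lambda$, choose a smooth point $(x^1,x^2)\in Z_1\times Z_2$ over $x$. Then $w$ annihilates the tangent space of $Z_1$ at $x^1$, so $(x^1,(w_j)_{j\in J})\in\Lambda_1$. By Lemma \ref{lem:gauss}, the tuple $(w_j)_{j\in J}$ is general in $(V^*)^J$. This space has the same dimension as $\Lambda_1$, so there are only finitely many possibilities for $x^1$ given $(w_j)_{j\in J}$. Hence $x_a/x_b$ is algebraic over $\bC(w_j:j\in J)$ for $a,b\in J$.

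By the symmetry of $\Lambda$, the same holds for every set $J$ of this size. Fix $a,b$ and a third index $j_0$, and use the $w_j$ with $j\ne j_0$ as coordinates on $\cW$. For any fourth index $j$, there is such a set $J$ containing $a,b$ and avoiding $j_0,j$. The algebraic function $x_a/x_b$ therefore does not depend on $w_j$.
\end{proof}

\begin{corollary}\label{cor:psi}
There is a holomorphic algebraic map $\Psi$ from a nonempty analytic open subset of $V^*$ to $T$, homogeneous of degree $0$, such that
\begin{equation}\label{eq:contact}
\langle w,d\log\Psi(w)\rangle=0.
\end{equation}
Moreover, on a nonempty analytic open subset of $\Sigma\times\bC$, we have
\begin{equation}\label{eq:factor}
\prod_i(t-p_i)^{v_i}=x_0\,\Psi(\phi(t)),
\end{equation}
where $x_0\in T$ depends only on $(\phi,p)$.
\end{corollary}

\begin{proof}
Near a general point $(x^0,w^0)$, the variety $\Lambda$ is a graph over a small ball in $\cW$. On it, $x_a/x_b=\Theta_{ab}(w_a,w_b)$ for holomorphic algebraic maps $\Theta_{ab}$. Since $n\ge4$, the variables $w_1,w_2,w_n$ are independent. Setting $w_n=w_n^0$ in the identity $\Theta_{12}=\Theta_{1n}/\Theta_{2n}$ gives
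\[
x_1/x_2=\Psi_1(w_1)/\Psi_2(w_2),\qquad\text{where }\Psi_a(w_a):=\Theta_{an}(w_a,w_n^0).
\]

Pull this identity back to $\Sigma\times\bC^n$. By \eqref{eq:partial}, rescaling $\phi$ and moving $q_3$ multiplies $w_1$ and $w_2$ by independent scalars near $1$. It does not change $x_1/x_2$. Hence $\Psi:=\Psi_1$ is homogeneous of degree $0$. Taking $t=q_1$ and fixing the other $q_j$ gives \eqref{eq:factor}.

Finally, normalize $x_n=1$ and set $w_n=w_n^0$. Move $w_1$ in a direction $\eta\in V^*$ and $w_2$ in the direction $-\eta$, keeping the other $w_j$ fixed. Then $x_j$ is constant for $j\ge3$, so \eqref{eq:taut} gives
\[
\langle w_1,\partial_\eta\log\Psi_1(w_1)\rangle=\langle w_2,\partial_\eta\log\Psi_2(w_2)\rangle.
\]
As $w_1$ and $w_2$ are independent, both sides equal $\langle\eta,v\rangle$ for a constant $v\in V$. The left side vanishes for $\eta=w_1$, by homogeneity. Thus $v=0$, which is \eqref{eq:contact}.
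\end{proof}

\subsection{Horn--Kapranov uniformization}

By Lemma \ref{lem:gauss} and \eqref{eq:partial}, the map $(\phi,p,t)\mapsto\phi(t)$ is dominant onto $V^*$. We use this freely below.

\begin{proposition}\label{prop:rational}
The map $\Psi$ is rational.
\end{proposition}

\begin{proof}
The coordinates of $\Psi$ generate a finite extension of the function field of the projective space $\bP V^*$ of lines in $V^*$. Let $D$ be its degree, and suppose that $D\ge2$. Multiply a primitive element by a suitable form of degree $b$. This gives a rational function $\zeta$ of $w$ and $\Psi(w)$ that satisfies an irreducible equation
\[
P(\zeta,w)=\zeta^D+P_1(w)\zeta^{D-1}+\cdots+P_D(w)=0,
\]
where $P_j$ is a form of degree $jb$.

Let $\cA\subseteq V^*\otimes S_k$ be the set of $\phi$ for which $P(R,\phi)=0$ has a solution $R\in S_{bk}$. It is constructible, and $R$ stays bounded when $\phi$ does, so $\cA$ is Zariski closed. By \eqref{eq:factor}, for $(\phi,p)$ in a nonempty analytic open subset of $\Sigma$, the function $\zeta(\phi(t))$ is rational in $t$. Since $P$ is monic, this function lies in $S_{bk}$. Hence $\overline\Sigma\subseteq\cA$.

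Let $\Pi\subseteq V^*$ be a general subspace of dimension $2$. Since $\overline\Sigma$ is a cone of codimension $c$, we have
\[
\dim\big(\cA\cap(\Pi\otimes S_k)\big)\ge2(k+1)-c\ge k+4.
\]
By Bertini's theorem, the preimage of a general line under a dominant morphism from an irreducible variety to a projective space is irreducible \cite[Theorem 3.3.1]{Laz}. So $P=0$ defines a smooth connected curve $\Gamma$, after normalization, of degree $D$ over the line $\bP\Pi$.

A nonzero $\phi\in\cA\cap(\Pi\otimes S_k)$ defines a map $\bP^1\to\bP\Pi$, once the common factor of its two coordinates is removed. The $\phi$ for which this map is constant form a set of dimension at most $k+2$. Otherwise the map factors through $\Gamma$, so $\Gamma\cong\bP^1$, and the map has degree $Dd\le k$ for some $d\ge1$. Counting the maps $\bP^1\to\Gamma$ and the common factor, such $\phi$ form a set of dimension at most
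\[
(2d+1)+(k-Dd+1)\le k+2.
\]
This is a contradiction.
\end{proof}

The following argument is due to Horn and Kapranov \cite{Kap}; see also \cite{Huh}.

\begin{corollary}\label{cor:horn}
There are nonzero, pairwise non-proportional vectors $u_1,\ldots,u_s\in\sL$ with the following property. For general $(\phi,p)\in\Sigma$, the polynomials $F_a:=\langle\phi,u_a\rangle$ have degree exactly $k$, and
\begin{equation}\label{eq:horn}
\theta=\sum_au_a\frac{F_a'}{F_a}.
\end{equation}
\end{corollary}

\begin{proof}
Up to a constant, write $\Psi=\prod_aR_a^{u_a}$, where the $R_a$ are pairwise non-proportional irreducible forms and the $u_a\in\sL$ are nonzero. Then \eqref{eq:contact} reads $\sum_a\langle w,u_a\rangle\,dR_a/R_a=0$. Considering the pole along $R_a=0$ shows that $R_a$ divides $\langle w,u_a\rangle$. We may therefore take $R_a=\langle w,u_a\rangle$.

The logarithmic derivative of \eqref{eq:factor} is \eqref{eq:horn}. It holds on an analytic open subset of $\Sigma$, hence at the general point. Finally, $F_a\ne0$ by (ii), and $\Sigma$ is birationally invariant under changes of coordinate on $\bP^1$. So the general $F_a$, viewed as a section of $\cO(k)$, does not vanish at $\infty$.
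\end{proof}

\subsection{Counting collisions}

It remains to control the common roots of the $F_a$. We will apply the following estimate twice.

\begin{lemma}\label{lem:count}
Let $U$ be a vector space of dimension $\nu$, let $\cF$ be a connected complex manifold, and let $\psi\colon\cF\to U^*\otimes S_d$ be holomorphic. Assume that the evaluation map $\cF\times\bC\to U^*$ is generically submersive. Let $y_1,\ldots,y_g$ be holomorphic functions on $\cF$ with distinct values.

Suppose that for each $j$ there are linearly independent vectors $u_{j,a}\in U$ such that $\langle\psi,u_{j,a}\rangle$ vanishes at $y_j$ to order at least $n_{j,a}$. Then the generic rank of $d\psi$ is at most
\[
(d+1)\nu-\sum_j\Big(\sum_an_{j,a}-1\Big).
\]
\end{lemma}

\begin{proof}
Fix a general point of $\cF$. In the stalk of $U^*\otimes\cO(d)$ at $y_j$, let $\cG_j$ be the submodule defined by the given vanishing conditions. It has colength $\sum_an_{j,a}$, and it contains $(t-y_j)\psi'$. Let $\cG\subseteq U^*\otimes\cO(d)$ be the subsheaf with stalk $\cG_j+\cO\psi'$ at each $y_j$, and with the full stalk elsewhere. Its colength is at least $\sum_j(\sum_an_{j,a}-1)$.

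Differentiating the vanishing conditions along a tangent vector to $\cF$ gives $\dot\psi+\dot y_j\psi'\in\cG_j$. Hence $\dot\psi\in H^0(\cG)$. These sections, together with $\psi'$, generate $\cG$ at a general point, by hypothesis. So $H^1(\cG)=0$, and the rank of $d\psi$ is at most $\chi(\cG)$.
\end{proof}

Choose a small connected analytic open set $\cF\subset\Sigma$ on which the distinct roots $y$ of $\prod_aF_a$ are holomorphic functions, and on which the multiplicity $n_a(y)$ of $y$ in $F_a$ is constant. Taking residues in \eqref{eq:horn} shows that every $p_i$ is one of these roots, and that
\begin{equation}\label{eq:residues}
\sum_an_a(y)u_a=\begin{cases}v_i&\text{if }y=p_i,\\0&\text{if }y\text{ is none of the }p_i.\end{cases}
\end{equation}
Call the roots of the second kind \emph{extra}. Define
\[
\kappa(y)=\max_B\Big(\sum_{a\in B}n_a(y)\Big)-1\ge0,
\]
where $B$ ranges over the sets indexing linearly independent vectors $u_a$. An extra root has $\kappa(y)\ge1$, since by \eqref{eq:residues} it involves at least two of the $u_a$. Lemma \ref{lem:count}, applied to $\phi$, gives
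\begin{equation}\label{eq:budget}
\sum_y\kappa(y)\le c\le k-2.
\end{equation}

\begin{proposition}\label{prop:independent}
For every root $y$, the vectors $u_a$ with $n_a(y)>0$ are linearly independent. In particular, there are no extra roots.
\end{proposition}

\begin{proof}
Otherwise, there is a minimal dependent set $(u_a)_{a\in B}$ for which the $F_a$, $a\in B$, have a common root. Its span $U$ has dimension $\nu=|B|-1\ge2$. Let $G$ be the monic greatest common divisor of these $F_a$, of degree $j\ge1$, and put
\[
\psi=\phi|_U/G\in U^*\otimes S_{k-j}.
\]
Let $g$ be the number of distinct roots of $\prod_{a\in B}(F_a/G)$, and suppose that $e$ of them are extra. The total multiplicity of these roots is $(\nu+1)(k-j)$. At each of them, only a proper subset of the $F_a/G$ vanishes, and the corresponding $u_a$ are independent.

The evaluation map of $\psi$ is generically submersive, because $\psi(t)$ is proportional to $\phi(t)|_U$ and we may rescale $\phi$. By Lemma \ref{lem:count}, the generic rank of $d\psi$ is at most
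\[
(k-j+1)\nu-(\nu+1)(k-j)+g=\nu-(k-j)+g.
\]
On the other hand, $\psi$ locally determines $g-e$ of the independent coordinates $p_i$, and rescaling $\phi$ changes $\psi$ without changing $p$. So this rank is at least $g-e+1$. We conclude that
\begin{equation}\label{eq:circuit}
k-j\le\nu-1+e.
\end{equation}

We now bound the left side of \eqref{eq:budget} from below. If $y$ is a root of $G$ of multiplicity $j_y$, then $\kappa(y)\ge\nu j_y-1\ge(\nu-1)j_y$. This bound improves by $1$ if $y$ is also among the $g$ roots above. Each of the $e$ extra roots that is not a root of $G$ contributes at least $1$. Using \eqref{eq:circuit}, we obtain
\[
\sum_y\kappa(y)\ge(\nu-1)j+e\ge(\nu-1)+(j-1)+e\ge k-1.
\]
This contradicts \eqref{eq:budget}. The last assertion follows from \eqref{eq:residues}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Put $n_{a,i}=n_a(p_i)$. Parts (a) and (b) follow from Corollary \ref{cor:horn}, Proposition \ref{prop:independent} and \eqref{eq:residues}. Moreover, $\kappa(p_i)=\sum_an_{a,i}-1$. So \eqref{eq:budget} reads $ks-m\le c=(k+1)r-m-h$, which is (d).

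For (c), suppose that $\sum_ab_an_{a,i}=0$ for all $i$, where the $b_a\in\bQ$ are not all zero. Choose $a$ with $|b_a|$ maximal. Then $\sum_{a'\ne a}n_{a',i}\ge n_{a,i}$ for all $i$. Hence $\kappa(p_i)\ge2n_{a,i}-1\ge n_{a,i}$ whenever $n_{a,i}>0$. Summing gives $\sum_i\kappa(p_i)\ge k$, contrary to \eqref{eq:budget}.
\end{proof}

\section{Normal bundles in characteristic 0}\label{sec:char0}

\subsection{The splitting type}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equations of $\cK_k$ are defined over $\bQ(p_1,\ldots,p_m)$, so we may take $\bK=\bC$. Put $h=\dim\cK_k$ for general $p$. In view of Lemma \ref{lem:dictionary}, the bound \eqref{eq:lower} and Proposition \ref{prop:degenerate}, it remains to show that
\[
h>\max\{\epsilon_k-(k-1),\ 0\}\quad\Longrightarrow\quad h\le\delta_k.
\]
Assume the left side. Then $\gamma_k$ is not surjective, so $k\ge2$.

Let $W\subsetneq V$ be the subspace of constant vectors annihilated by $\cK_k(p)$ for generic $p$. It is defined over $\bQ$, because $\cK_k$ has a basis over $\bQ(p)$. Consider the lattice $\sL/(\sL\cap W)$, together with the images of the $m_W$ vectors $v_i\notin W$. Since $\cK_k\subseteq W^\perp\otimes S_k$, this new list has the same space $\cK_k$. It satisfies (ii) of Situation \ref{sit:excess} by construction. It satisfies (i) because
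\[
h>\epsilon_k-(k-1)\ge(k+1)r_W-m_W-(k-1).
\]

Apply Theorem \ref{thm:structure} to the new list, and set $n_{a,i}=0$ for $v_i\in W$. The variety $\Sigma$ is invariant under permutations of the points $p_i$ that belong to the same ray. By part (a), $n_{a,i}$ therefore depends only on this ray $\tau$, and we denote it by $n_{a,\tau}$. Put $A_a=\sum_\tau n_{a,\tau}D_\tau$. By (b) and (c), the set $A=\{A_1,\ldots,A_s\}$ is a $k$-system.

For $w\in W^\perp$, part (b) gives $\divv(w)=\sum_a\langle w,u_a\rangle A_a$ on $X_\beta$. The span of $A$ thus contains a space of principal divisors of dimension $r_W$, so $\rho(A)\le s-r_W$. By (d),
\[
h\le s-(k+1)(s-r_W)\le|A|-(k+1)\rho(A)\le\delta_k.\qedhere
\]
\end{proof}

\subsection{Balancedness}

\begin{proof}[Proof of Corollary \ref{cor:balanced}]
Since $m\ge r^2$, we have $\lfloor\mu\rfloor\ge r$. We claim that $\delta_k=0$ for $k\ge r-1$. For $k\ge r$, this is Proposition \ref{prop:degenerate}. If $\delta_{r-1}>0$, then \eqref{eq:delta_bound} gives an $(r-1)$-system $A$ with $\rho(A)=1$ and $|A|=r+1$. Its span contains all principal invariant divisors. Every $D_\tau$ with $d_\tau>0$ then occurs in some member of $A$, so $m\le(r+1)(r-1)$. This contradiction proves the claim.

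The bundle $N_f$ is balanced if and only if $h^0(N_f^\vee(k))=0$ for $k=\lfloor\mu\rfloor-1$, and $h^1(N_f^\vee(k))=0$ for $k=\lceil\mu\rceil-1$. By Theorem \ref{thm:main}, the first condition is $\epsilon_k\le k-1$. This is the first inequality of \eqref{eq:slopes}, for all proper $W$.

At the second twist, we have $\chi(N_f^\vee(k))=(k+1)r-m-(k-1)\ge0$. So the second condition is $\epsilon_k=(k+1)r-m$. This says that the second inequality of \eqref{eq:slopes} holds for all $W$. For $W=V$, it follows from $\chi\ge0$.
\end{proof}

\subsection{Interpolation revisited}

For $X_{r,s}$, independence of the characteristic is proved in \cite{CL} with a compactification over $\bZ$. We use tropicalization instead.

\begin{proof}[Proof of Theorem \ref{thm:interpolation}]
The family of pointed maps meeting $T$ is irreducible. The locus in the statement is therefore the closure in $X^n$ of the preimage of $Z\subseteq T^n/T$. In characteristic zero, all assertions follow from Lemma \ref{lem:ev}, Proposition \ref{prop:tangent} and Theorem \ref{thm:main}, with $k=n-2$.

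For arbitrary $\bK$, embed the space of distinct points $(p,q)\in\bK^{m+n}$, modulo translation, in a torus by all pairwise differences. The image $Y$ is the intersection of the torus with a linear space. Its matroid is that of a complete graph, whatever the field. We use three facts from \cite[\S\S3.2, 3.3, 4.1]{MS}:
\begin{itemize}
\item the tropicalization of such a linear space depends only on its matroid;
\item the tropicalization of the closure of the image under a homomorphism of tori is the image of the tropicalization;
\item tropicalization preserves dimension.
\end{itemize}
Both $\ev$ and $((q_a-q_b)_{a<b},\ev)$ are restrictions to $Y$ of homomorphisms of tori, given by integer matrices that do not depend on $\bK$. The dimensions of their images are therefore independent of $\bK$. The first dimension is that of $Z$. The second exceeds by $n-1$ the dimension of the image of $\ev$ for fixed general $q$.
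\end{proof}

\section{Normal bundles in positive characteristic}\label{sec:charp}

\subsection{At most one exceptional twist}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
We work over the field $\bK(p_1,\ldots,p_m)$. By Lemma \ref{lem:dictionary}, $k_0$ is the least integer with $\cK_{k_0}\ne0$. We have $k_0\ge1$, because the $v_i$ span $V$. For $k<k_0$, the claim follows from \eqref{eq:lower}. For $k>k_0$, we must show that $\gamma_k$ is surjective. Multiplying by $S_{k-k_0-1}$ reduces this to the case $k=k_0+1$.

Take a nonzero $\phi\in\cK_{k_0}$. By minimality, it has degree exactly $k_0$. Write $\phi_i=(t-p_i)g_i$, so that $g_i\in S_{k_0-1}$ and $\sum g_i=0$. Differentiating $\langle\phi,\theta\rangle=0$ with respect to $p_i$ gives
\[
\Big\langle(t-p_i)\frac{\partial\phi}{\partial p_i},\ \theta\Big\rangle=-g_i.
\]
Hence every $g_i$ lies in the image of $\gamma_{k_0+1}$. It suffices to show that the $g_i$ span $S_{k_0-1}$.

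Suppose that a nonzero linear functional $\lambda$ on $S_{k_0-1}$ kills all of them. With $\lambda$ acting on the variable $y$, define
\[
\psi(t)=\lambda\left(\frac{\phi(y)-\phi(t)}{y-t}\right)\in V^*\otimes S_{k_0-1}.
\]
Let $j$ be minimal with $\lambda(y^j)\ne0$. The coefficient of $t^{k_0-1-j}$ in $\psi$ is $\lambda(y^j)$ times the leading coefficient of $\phi$, so $\psi\ne0$. On the other hand,
\[
\psi_i(t)=\lambda(g_i)+(t-p_i)\,\lambda\left(\frac{g_i(y)-g_i(t)}{y-t}\right).
\]
Since $\lambda(g_i)=0$ and $\sum g_i=0$, we get $\sum_i\psi_i/(t-p_i)=0$. Thus $\psi\in\cK_{k_0-1}=0$, a contradiction.
\end{proof}

The following is a toric counterpart of the $2$-balancedness theorem of Coskun, Larson and Vogt for Grassmannians \cite{CLV}.

\begin{corollary}
In any characteristic and any degree, if \eqref{eq:slopes} holds for all proper $W\subset V$, then the degrees of the summands of $N_f$ differ by at most $2$.
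\end{corollary}

\begin{proof}
Put $k=k_0+1$. Theorem \ref{thm:charp} gives $0<h^0(N_f^\vee(k))=\epsilon_k-(k-1)$. The first inequality of \eqref{eq:slopes} then forces $k\ge\lfloor\mu\rfloor$. As in the proof of Corollary \ref{cor:balanced}, the second inequality gives $\epsilon_k=(k+1)r-m$. Hence $h^1(N_f^\vee(k_0+1))=0$.
\end{proof}

\subsection{Every prime is special}

For fixed $X$ and $\beta$, the splitting type of $N_f$ is determined by the generic ranks of finitely many matrices over $\bZ[p_1,\ldots,p_m]$. It therefore agrees with the one in characteristic zero for all but finitely many primes. No prime can be excluded for all toric varieties at once.

\begin{proposition}\label{prop:every_prime}
Let $\ell$ be a prime, and put $r=2\ell+1$. There are a smooth complete toric variety of dimension $r$ and a class $\beta$ with $m=r^2+1$ such that $N_f\cong\cO(r+1)^{r-1}$ in characteristic zero, while $N_f$ is not balanced in characteristic $\ell$. The numbers $\epsilon_k$ are the same in the two characteristics.
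\end{proposition}

\begin{proof}
Put $(d_0,\ldots,d_r)=(\ell+1,\ell+1,r,\ldots,r)$. Let $X$ be a toric resolution of the weighted projective space with these weights, so that $\sL=\bZ^{r+1}/\bZ(d_0,\ldots,d_r)$. Any $r$ of the weights have no common factor, so the images of the basis vectors are primitive. Let $\beta$ have degree $d_j$ on the $j$-th of the corresponding divisors, and degree $0$ on the exceptional divisors. Then $m=r^2+1$, and $N_f$ has slope $r+1$.

All $d_j$ are congruent to $1$ modulo $\ell$. So any $r$ of the $r+1$ rays are independent in both characteristics, and the numbers $\epsilon_k$ agree. A subspace spanned by $j<r$ rays contains at most $jr$ of the $v_i$, which gives $\epsilon_r=(r+1)r-m=r-1$. In characteristic zero, Theorem \ref{thm:main} now yields $h^0(N_f^\vee(r))=0$, so $N_f\cong\cO(r+1)^{r-1}$.

In characteristic $\ell$, the space $V^*$ consists of the vectors in $\bK^{r+1}$ with sum zero. Let $F_j$ be the product of the factors $t-p_i$ belonging to the $j$-th ray. Let $G_0,G_1$ range over the span of $1$ and $t^\ell$, and let $G_2,\ldots,G_r$ be constants. Then $F_jG_j\in S_r$ for all $j$. The condition $\sum F_jG_j=0$ imposes at most $r+1$ linear equations on $r+3$ unknowns. Each solution gives an element $\phi=(F_jG_j)_j\in V^*\otimes S_r$ with
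\[
\langle\phi,\theta\rangle=\sum_jF_j'G_j=\Big(\sum_jF_jG_j\Big)'=0.
\]
Thus $h^0(N_f^\vee(r))\ge2$, and $N_f$ is not balanced.
\end{proof}

\end{document}
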